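\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\AJ}{AJ}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmintro}{Theorem}
\newtheorem*{corintro}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Conventions}

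\begin{document}

\title[Chow rings of birational Calabi--Yau threefolds]{The Splitting of the Chow Ring is not a Birational Invariant of Calabi--Yau Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among hyperk\"ahler varieties, Beauville's weak splitting property and the existence of a multiplicative Chow--K\"unneth decomposition are birational invariants. We show that both statements fail for Calabi--Yau varieties. We give a criterion for certain double covers to have a multiplicative Chow--K\"unneth decomposition, and apply it to crepant resolutions of double covers of a quadric cone. This yields two simply connected Calabi--Yau threefolds that are birational, derived equivalent and deformation equivalent, one of which has both properties while the other has neither.
\end{abstract}

\maketitle

\section{Introduction}

Let $A^\ast(X)$ be the Chow ring, with rational coefficients, of a smooth projective complex variety $X$. The Bloch--Beilinson conjectures endow this ring with a filtration, and for special varieties the filtration is expected to come from a grading. There are two standard ways to make this testable. A regular variety has the \emph{weak splitting property} if the subring of $A^\ast(X)$ generated by divisors injects into cohomology. A \emph{multiplicative Chow--K\"unneth (MCK) decomposition} is a lift of the grading of the cohomology ring to the Chow motive (definition \ref{def:mck}). The main prediction is the following.

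\begin{conjecture}[Beauville \cite{Beau}, Shen--Vial \cite{SV}]\label{conj}
Hyperk\"ahler varieties have the weak splitting property and an MCK decomposition.
\end{conjecture}

Both assertions depend only on the birational class of the hyperk\"ahler variety. Beauville proved that Mukai flops preserve the weak splitting property \cite[Proposition 2.6]{Beau}. Rie\ss\ then proved that birational hyperk\"ahler varieties have isomorphic Chow rings \cite{Rie}, and her isomorphism also transports MCK decompositions (see \cite[Introduction]{Via}).

The situation for Calabi--Yau varieties is less uniform. Some of them fail the weak splitting property \cite[Example 1.7]{Beau}, while others, in every dimension, have both properties \cite{LV}. It is not known how to describe the well--behaved ones (see \cite[Section 2.4]{FLV}). A first step is to decide whether the answer can depend on the choice of a minimal model.

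\begin{question}\label{ques}
Let $X$ and $X^+$ be birational Calabi--Yau varieties. If $X$ has an MCK decomposition, or the weak splitting property, does $X^+$ have it too?
\end{question}

It is classical that a flop can change the cup product, and derived equivalences need not respect the product on motives either \cite[Section 4]{FV2}. This does not answer question \ref{ques}, which compares each Chow ring with the cohomology ring of the same variety. To our knowledge the question has been open in every dimension $\ge3$. We answer it in the negative, with threefolds that are even diffeomorphic.

\begin{thmintro}[=theorem \ref{main}]
There exist simply connected Calabi--Yau threefolds $X$ and $X^+$, defined over $\QQ$, with the following properties:

\noindent
(i) $X$ and $X^+$ are crepant resolutions of the same threefold, and they are derived equivalent and deformation equivalent;

\noindent
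(ii) $X$ has an MCK decomposition, and the subring of $A^\ast(X)$ generated by divisors and Chern classes injects into cohomology;

\noindent
(iii) $X^+$ has no MCK decomposition, and fails the weak splitting property.
\end{thmintro}

The threefolds are resolutions of a double cover of a quadric cone in $\PP^4$, singular along an elliptic curve that passes through the vertex. Each small resolution of the cone induces a line bundle of degree zero on this curve, and one of the two bundles can be trivial while the other has infinite order. The obstruction in (iii) is of the kind found by Beauville on the blow--up of a space curve. For (ii) we need a relation on $X\times X\times X$, although the motive of $X$ is not known to be finite--dimensional. This is provided by a general criterion (theorem \ref{criterion}), which reduces the problem to a motive of rank two.

Voisin asked for which families the decomposition of $R\varphi_\ast\QQ$ can be made compatible with cup product \cite[Question 0.2]{Voi}. This also depends on the minimal model:

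\begin{corintro}[=proposition \ref{families}]
There exist two smooth projective families of Calabi--Yau threefolds over a curve $V$, birational over $V$, such that the first has a multiplicative decomposition of $R\varphi_\ast\QQ$, and the second has none over any non--empty Zariski open subset of $V$.
\end{corintro}

Products and free quotients give examples of higher dimension:

\begin{corintro}[=proposition \ref{higher}]
For every $n\ge3$ there exist birational smooth projective $n$--folds with trivial canonical bundle, exactly one of which has an MCK decomposition. For $n$ odd they can be taken to be Calabi--Yau, with finite fundamental group.
\end{corintro}

\begin{conventions}
We work over $\C$. Chow groups $A^j$, $A_j$ and singular cohomology $H^j$ have rational coefficients, and $A^j_{hom}$ is the kernel of the cycle class map. The Abel--Jacobi map $\AJ$ takes values in the intermediate Jacobian tensored with $\QQ$. A Calabi--Yau variety is a smooth projective $n$--fold with trivial canonical bundle and $h^{i,0}=0$ for $0<i<n$.

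We use contravariant Chow motives \cite{Sch}. The motive of $X$ is $\hh(X)$ and the Lefschetz motive is $\LL$, so that $A^j(X)=\operatorname{Hom}(\LL^j,\hh(X))$. A motive is \emph{of Lefschetz type} if it is a direct sum of powers of $\LL$.
\end{conventions}

\section{Preliminaries}

\subsection{Multiplicative Chow--K\"unneth decompositions}

Let $X$ be smooth projective of dimension $n$. A Chow--K\"unneth decomposition is a decomposition $\Delta_X=\pi_0+\cdots+\pi_{2n}$ into orthogonal idempotents of $A^n(X\times X)$ such that $\hh^i(X):=(X,\pi_i)$ has cohomology $H^i(X)$. It is \emph{self--dual} if ${}^t\pi_i=\pi_{2n-i}$ for all $i$. The small diagonal of $X^3$ defines both the product $\hh(X)\otimes\hh(X)\to\hh(X)$ and a trilinear form
\[ \tau_X\colon\ \hh(X)\otimes\hh(X)\otimes\hh(X)\ \to\ \LL^n\ ,\]
which is invariant under permutations of the factors.

\begin{definition}[Shen--Vial \cite{SV}]\label{def:mck}
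A Chow--K\"unneth decomposition is \emph{multiplicative} if the product maps $\hh^i(X)\otimes\hh^j(X)$ to $\hh^{i+j}(X)$ for all $i,j$.
\end{definition}

\begin{lemma}[{cf. \cite[Proposition 8.4]{SV}}]\label{trilinear}
A self--dual Chow--K\"unneth decomposition is multiplicative if and only if $\tau_X$ vanishes on $\hh^i(X)\otimes\hh^j(X)\otimes\hh^k(X)$ whenever $i+j+k\neq 2n$.
\end{lemma}

\begin{proof}
Self--duality identifies $\hh^{2n-k}(X)$ with $\hh^k(X)^\vee\otimes\LL^n$. The restriction of $\tau_X$ then corresponds to the component $\hh^i(X)\otimes\hh^j(X)\to\hh^{2n-k}(X)$ of the product.
\end{proof}

\subsection{An obstruction}

The next lemma is a variant of the argument in \cite[Section 2.4]{FLV}. It requires no knowledge of the projectors.

\begin{lemma}\label{obstruction}
Let $g\colon X\to Z$ be a morphism of smooth projective varieties, where $H^1(X)=0$ and $Z$ has an MCK decomposition. Let $\zeta=\sum_k D_k\cdot D_k^\prime$, with $D_k,D_k^\prime\in A^1(Z)$, be homologically trivial. Then $\AJ(g^\ast\zeta)=0$.
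\end{lemma}

\begin{proof}
Replace each $D_k$ and $D^\prime_k$ by its image under $\pi_2$. This does not change its cohomology class. It does not change its pull--back to $X$ either, since $A^1(X)$ injects into $H^2(X)$. After this replacement, multiplicativity gives $\zeta=(\pi_4)_\ast\zeta$. The Abel--Jacobi map commutes with correspondences and $\pi_4$ acts as zero on $H^3(Z)$. Hence $\AJ(\zeta)=0$, and so $\AJ(g^\ast\zeta)=0$.
\end{proof}

\subsection{Finite--dimensional motives}

Motives of curves and powers of $\LL$ are finite--dimensional in the sense of Kimura, and this property passes to direct sums, direct summands and tensor products \cite{Kim}. We need one consequence of the nilpotence theorem.

\begin{theorem}[{Kimura \cite[Section 7]{Kim}}]\label{nilp}
A finite--dimensional motive with zero cohomology is zero.
\end{theorem}

As in \cite{Kim}, $\Sym^kN$ is the summand of $N^{\otimes k}$ invariant under permutations of the factors. If $H^\ast(N)$ lies in odd degree, the cohomology of $\Sym^kN$ is $\wedge^kH^\ast(N)$.

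\begin{lemma}\label{ranktwo}
Let $Y$ be a smooth projective threefold with finite--dimensional motive. Let $\pi={}^t\pi\in A^3(Y\times Y)$ be an idempotent such that the cohomology of $N=(Y,\pi)$ is a two--dimensional subspace of $H^3(Y)$. Then
\[ \Sym^2N\cong\LL^3\ ,\qquad \Sym^3N=0\ .\]
\end{lemma}

\begin{proof}
The symmetric cycle $\pi$ defines morphisms $\LL^3\to\Sym^2N\to\LL^3$. Their composition is multiplication by $\deg(\pi\cdot{}^t\pi)$, which is $-2$ by the Lefschetz trace formula. So $\LL^3$ is a direct summand of $\Sym^2N$. Its complement and the motive $\Sym^3N$ have no cohomology, and theorem \ref{nilp} applies to both.
\end{proof}

\begin{remark}
This use of the nilpotence theorem in rank two is not new. See \cite[Theorem 33]{Lat} for the symmetric cube, and \cite[Section 4]{BLP} for the argument based on the fact that the projector spans the exterior square.
\end{remark}

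\section{Primitive double covers}\label{sec:prim}

Let $f\colon X\to Y$ be a double cover of smooth projective threefolds, with covering involution $\iota$. Assume that $A_0(Y)=\QQ$, so that in particular $H^1(Y)=0$. We have
\[ \hh(X)=\hh(Y)\oplus M\ ,\qquad M:=\bigl(X,\tfrac12(\Delta_X-\Gamma_\iota)\bigr)\ .\]
Put $\pi_+:=\Delta_Y-\{\mathrm{pt}\}\times Y$ and $\hh^+(Y):=(Y,\pi_+)$. These do not depend on the point.

\begin{definition}
The cover $f$ is \emph{primitive} if the product $\hh^+(Y)\otimes M\to\hh(X)$ is zero.
\end{definition}

\begin{lemma}\label{middle}
If $f$ is primitive, then $H^\ast(M)\subset H^3(X)$. In particular $H^1(X)=0$ and $A^1(X)=f^\ast A^1(Y)$.
\end{lemma}

\begin{proof}
The pull--back of an ample class of $Y$ is ample and $\iota$--invariant, so it satisfies hard Lefschetz on $H^\ast(M)$. It also acts as zero on $H^\ast(M)$. Hence $H^i(M)=0$ for $i\neq3$. It follows that $H^1(X)=0$, that $A^1(X)$ injects into $H^2(X)$, and that $\iota$ acts trivially on $A^1(X)$.
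\end{proof}

Our primitive covers come from the standard resolution of a double cover branched along an arrangement of surfaces (cf. \cite{CS}). Let $Y_0$ be a smooth projective threefold, $\mathcal L$ a line bundle on $Y_0$, and
\[ S=S_1+\cdots+S_r\ \in\ |\mathcal L^{\otimes2}| \]
a simple normal crossing divisor. Run through the pairs $i<j$ in lexicographic order, and at each step blow up the intersection of the strict transforms of $S_i$ and $S_j$. A computation in local coordinates shows that such a step separates these two surfaces, keeps the crossings normal, and replaces the other double curves by isomorphic ones.

Call the result $\sigma\colon Y\to Y_0$. The strict transform $\wt S$ of $S$ is smooth. Each centre has codimension $2$ and multiplicity $2$ on the divisor, so $\wt S$ is the divisor of a section of the square of $\sigma^\ast\mathcal L(-K_{Y/Y_0})$. We obtain a smooth double cover $f\colon X\to Y$ branched along $\wt S$, with
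\begin{equation}\label{canonical} \omega_X\cong(\sigma f)^\ast(\omega_{Y_0}\otimes\mathcal L)\ .\end{equation}

\begin{proposition}\label{arrangement}
Assume that $\hh(Y_0)$ is of Lefschetz type, and that the classes of the $S_i$ span $A^1(Y_0)$. Then $f\colon X\to Y$ is primitive.
\end{proposition}

Let $W:=(\sigma f)^{-1}(S)\subset X$. The involution does not fix $W$ pointwise, but for cycles it behaves as if it did:

\begin{claim}\label{claim}
For every scheme $T$ of finite type over $\C$, the involution $\mathrm{id}\times\iota$ acts trivially on $A_\ast(T\times W)$.
\end{claim}

\begin{proof}[Proof of claim \ref{claim}]
We first describe the reduced geometric fibres of $W\to S$. Over a smooth point of $S$, the fibre is a point. Over a point lying on exactly two components, the fibre of $\sigma$ is a $\PP^1$ meeting $\wt S$ transversally in two points, and its preimage in $X$ is again a $\PP^1$.

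Consider a point of $S_i\cap S_j\cap S_k$, with $i<j<k$. The blow--up of $S_i\cap S_j$ replaces it by a $\PP^1$ contained in the strict transform of $S_k$. This curve meets the strict transforms of $S_i$ and $S_j$ in two distinct points, and the two later blow--ups attach one $\PP^1$ at each of them. So the fibre of $\sigma$ is a chain of three smooth rational curves. The middle one lies in $\wt S$, and each of the others meets $\wt S$ transversally in two points.

In all cases the fibre of $W\to S$ is a point or a connected union of $\iota$--stable rational curves. Its Chow groups, over any algebraically closed field, are spanned by the components and the class of a point. Hence $\iota$ acts trivially on them.

For a closed subset $Z\subset T\times S$, let $W_Z\subset T\times W$ be its preimage. We prove by noetherian induction that the anti--invariant part of $A_\ast(W_Z)$ is zero. Let $\gamma$ be anti--invariant, and let $\eta$ be a generic point of $Z$. The restriction of $\gamma$ to the geometric fibre over $\eta$ vanishes by the above. As coefficients are rational, so does its restriction to the fibre over $\eta$. By localization, $\gamma$ comes from a class $\gamma^\prime\in A_\ast(W_{Z^\prime})$ with $Z^\prime\subsetneq Z$ closed. We may replace $\gamma^\prime$ by its anti--invariant part, which is zero by induction.
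\end{proof}

\begin{proof}[Proof of proposition \ref{arrangement}]
Let $\Gamma_1,\Gamma_2,\ldots$ be the centres of the blow--ups. The blow--up formula gives
\[ \hh^+(Y)\cong\hh^+(Y_0)\oplus\bigoplus_k\hh(\Gamma_k)\otimes\LL\ .\]
The inclusion of $\hh(\Gamma_k)\otimes\LL$ is a correspondence supported on $\Gamma_k\times\sigma^{-1}(S)$. The summand $\hh^+(Y_0)$ is of Lefschetz type, and its inclusion is given by pull--backs of classes of positive codimension on $Y_0$. Since $A^\ast(Y_0)=H^{2\ast}(Y_0)$, hard Lefschetz shows that these classes lie in the ideal generated by divisors. They are therefore supported on $S$. The projector $\pi_+$ factors through the sum of these inclusions, so it is supported on $Y\times\sigma^{-1}(S)$.

Consequently the morphism $f^\ast\circ\pi_+\colon\hh(Y)\to\hh(X)$ is represented by a cycle $\gamma$ on $Y\times W$. Consider the composition
\[ \hh(Y)\otimes\hh(X)\ \xrightarrow{\ \gamma\otimes\mathrm{id}\ }\ \hh(X)\otimes\hh(X)\ \longrightarrow\ \hh(X)\ .\]
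It is represented by the push--forward of $\gamma$ under $(y,w)\mapsto(y,w,w)$, which is a cycle on $Y\times W\times W$. By claim \ref{claim}, this cycle class is invariant under $\iota$ acting on the middle factor. Hence the composition vanishes on $\hh(Y)\otimes M$.
\end{proof}

\section{A general result}

When the base of a primitive cover has $b_3=2$, multiplicativity can be tested on divisors. (For other results on MCK decompositions of cyclic covers, see \cite{Xu}.)

\begin{theorem}\label{criterion}
Let $f\colon X\to Y$ be a double cover of smooth projective threefolds. Assume that:

\noindent
(i) $\hh(Y)$ is the direct sum of a motive of Lefschetz type and $\hh^1(B)\otimes\LL$, where $B$ is an elliptic curve;

\noindent
(ii) $f$ is primitive.

Then the following are equivalent:

\noindent
(a) $X$ has an MCK decomposition;

\noindent
(b) $X$ has the weak splitting property;

\noindent
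(c) $Y$ has the weak splitting property.

When they hold, the decomposition in (a) can be chosen to commute with $\iota$.
\end{theorem}

\begin{proof}
By (i), the even cohomology of $Y$ is algebraic, $H^1(Y)=H^5(Y)=0$, and $A^j_{hom}(Y)=0$ for $j\neq2$. Moreover $\AJ$ is injective on $A^2_{hom}(Y)\cong\Pic^0(B)_\QQ$.

The equivalence of (b) and (c) follows from lemma \ref{middle}, because $f^\ast$ is injective on Chow groups and on cohomology.

Assume (a), and let $\zeta\in A^2_{hom}(Y)$ be a polynomial in divisors. Lemma \ref{obstruction}, applied to the identity of $X$, gives $\AJ(f^\ast\zeta)=0$. Pushing forward, we get $\AJ(\zeta)=0$, and so $\zeta=0$. This proves (c).

Now assume (c), and let $R^\ast\subset A^\ast(Y)$ be the subring generated by divisors. It injects into $H^{2\ast}(Y)$ by assumption, and surjects by hard Lefschetz. Choose a basis $(r_{i,k})_k$ of $R^i$, let $(r_{i,k}^\vee)_k$ be the dual basis of $R^{3-i}$, and put
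\begin{equation}\label{projectors}
\pi_{2i}:=\sum_k r_{i,k}^\vee\times r_{i,k}\ ,\qquad \pi_1=\pi_5:=0\ ,\qquad \pi_3:=\Delta_Y-\sum_{i=0}^3\pi_{2i}\ .
\end{equation}
This is a self--dual Chow--K\"unneth decomposition of $Y$, and $\hh^{2i}(Y)$ is a sum of copies of $\LL^i$. The motive $N:=\hh^3(Y)$ satisfies the hypotheses of lemma \ref{ranktwo}. We check the condition of lemma \ref{trilinear} for $\tau_Y$, according to the number of factors equal to $N$.

\begin{itemize}
\item No factor $N$. The restriction of $\tau_Y$ to $\hh^{2i}\otimes\hh^{2j}\otimes\hh^{2k}$ consists of morphisms $\LL^{i+j+k}\to\LL^3$. These vanish unless $i+j+k=3$.
\item One factor $N$. Since $R^\ast$ is a ring, the product maps $\hh^{2i}\otimes\hh^{2j}$ to $\hh^{2i+2j}$. This summand is orthogonal to $N$, so the restriction of $\tau_Y$ is zero.
\item Two factors $N$. By symmetry, the restriction of $\tau_Y$ to $\hh^{2i}\otimes N\otimes N$ factors through $\hh^{2i}\otimes\Sym^2N$. This is a sum of copies of $\LL^{i+3}$, so the restriction vanishes unless $i=0$.
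\item Three factors $N$. The restriction of $\tau_Y$ factors through $\Sym^3N=0$.
\end{itemize}

Thus (\ref{projectors}) is multiplicative. We pass to $X$ by setting
\[ \hh^3(X):=N\oplus M\ ,\qquad \hh^i(X):=\hh^i(Y)\quad(i\neq3)\ .\]
By lemma \ref{middle} this is a Chow--K\"unneth decomposition. It is self--dual and commutes with $\iota$. On $\hh(Y)^{\otimes3}$ we have $\tau_X=2\tau_Y$, which has just been dealt with. Since $\tau_X$ is invariant under $\iota\times\iota\times\iota$, it vanishes on the summands with one or three factors $M$. Finally, $\tau_X$ vanishes on $\hh^i(Y)\otimes M\otimes M$ for $i>0$, by (ii). Lemma \ref{trilinear} now gives (a).
\end{proof}

\section{Applications}

We first construct a family of Calabi--Yau threefolds and determine exactly which members have an MCK decomposition. We then observe that the family has a birational symmetry which does not preserve the answer.

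\subsection{Double covers of a quadric cone}

Write $x=(x_0,x_1)$ and $y=(y_0,y_1)$. Let $Y_0$ be the toric threefold
\[ \bigl\{(x,y,z)\in\C^2\times\C^2\times\C\ \big\vert\ x\neq0,\ (y,z)\neq0\bigr\}\big/(\C^\ast)^2\ ,\]
where $(\lambda,\mu)$ acts by $(x,y,z)\mapsto(\lambda x,\mu y,\lambda\mu z)$. The map to $[x]\in\PP^1$ makes $Y_0$ a $\PP^2$--bundle. Let $F$ be the class of a fibre and $H$ the class of $\{z=0\}$. Then
\[ F^2=0\ ,\qquad H^2\cdot F=1\ ,\qquad H^3=2\ ,\qquad K_{Y_0}=-3H\ .\]
The sections $x_iy_j$ and $z$ of $H$ have no common zero. They map $Y_0$ birationally onto the cone $Q\subset\PP^4$ over $\PP^1\times\PP^1$, and contract the curve $C:=\{y=0\}$ to the vertex. The complement $Y_0\setminus C$ is the total space of the line bundle $\OO(1,1)$ on $\PP^1\times\PP^1$.

Consider a tuple
\[ t=(a,b,p,q,\ell_3,\ell_4,\ell_5) \]
of forms in $(x,y)$, where $a,b,p,q$ have bidegrees $(1,0)$, $(0,1)$, $(2,1)$, $(1,2)$, and the $\ell_j$ have bidegree $(1,1)$. It defines five surfaces in $Y_0$:
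\[ S_1:=\{za+p=0\}\ ,\qquad S_2:=\{zb+q=0\}\ ,\qquad S_j:=\{z=\ell_j\}\quad(j=3,4,5)\ .\]
Their classes are $H+F$, $2H-F$, $H$, $H$, $H$. So they span $A^1(Y_0)$, and $S:=\sum_iS_i$ belongs to $|-2K_{Y_0}|$.

\begin{lemma}\label{curve}
Assume that $bp-aq$ defines a smooth curve $B\subset\PP^1\times\PP^1$, necessarily of genus one. Let $o\in B$ be the point $\{a=b=0\}$, and let $\alpha,\beta\in\Pic^2(B)$ be the restrictions of $\OO(1,0)$ and $\OO(0,1)$. Then $S_1$ and $S_2$ are smooth, and meet transversally along a curve isomorphic to $B$. Under this isomorphism,
\[ F\vert_B=\alpha\ ,\qquad H\vert_B=\alpha+\beta+o\ .\]
\end{lemma}

\begin{proof}
As $B$ is irreducible, $a$ and $b$ are non--zero, $a$ does not divide $p$, and $b$ does not divide $q$.

We first work on $Y_0\setminus C$. Where $a\neq0$, the equation of $S_1$ has non--zero derivative in $z$. Where $a=0$, it restricts to a non--zero linear form in $y$. So $S_1$ is smooth, and the same holds for $S_2$ by symmetry. Over $\{a\neq0\}$ the scheme $S_1\cap S_2$ is given by $z=-p/a$ and $bp-aq=0$, and similarly over $\{b\neq0\}$. There is no point of $S_1\cap S_2$ over $o$: this would require $p(o)=q(o)=0$, making $B$ singular at $o$. Hence $(S_1\cap S_2)\setminus C$ projects isomorphically onto $B\setminus\{o\}$.

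Near $C$ we may set $z=1$, and use $y_0,y_1$ and an affine coordinate on $\PP^1$ as local coordinates. The surface $S_2$ contains $C$, and the differential of its equation along $C$ is $db\neq0$. The surface $S_1$ meets $C$ only at the point $a=0$. The differential of its equation there is $da$ plus a combination of $dy_0$ and $dy_1$, which is independent of $db$. So $S_1\cap S_2$ is a smooth projective curve, obtained by adding one point to $B\setminus\{o\}$. It is therefore isomorphic to $B$.

The equality $F\vert_B=\alpha$ is clear. Outside $C$, the bundle $\OO(H)$ is the pull--back of $\OO(1,1)$, so $H\vert_B=\alpha+\beta+m\,o$ for some integer $m$. Since $H\cdot(H+F)\cdot(2H-F)=5$, we have $m=1$.
\end{proof}

Call $t$ \emph{admissible} if $B$ is smooth and $S$ has simple normal crossings. Given $a,b,p,q$ as in lemma \ref{curve}, a general choice of the $\ell_j$ is admissible, by Bertini's theorem for the base point free system $|H|$. The admissible tuples form a Zariski open subset $\UU$ of an affine space. For $t\in\UU$, section \ref{sec:prim} with $\mathcal L=\OO(3H)$ produces
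\[ X_t\ \xrightarrow{\ f\ }\ Y_t\ \xrightarrow{\ \sigma\ }\ Y_0\ .\]
The centres of the blow--ups are smooth over $\UU$, so the $X_t$ form a smooth projective family over $\UU$.

\begin{lemma}\label{CY}
Each $X_t$ is a simply connected Calabi--Yau threefold. Its Chern classes in $A^\ast(X_t)$ are polynomials in divisors.
\end{lemma}

\begin{proof}
The canonical bundle is trivial by (\ref{canonical}). Since $f_\ast\OO_{X_t}=\OO_{Y_t}\oplus\omega_{Y_t}$ and $Y_t$ is rational, we have $H^1(X_t,\OO)=H^2(X_t,\OO)=0$. The same computation shows that a general fibre of $X_t\to\PP^1$ is a K3 surface. The strict transform of $C$ lies in the branch divisor, so it lifts to a section of this fibration. By \cite[Lemma 1.5]{Nor}, the sequence $\pi_1(\text{fibre})\to\pi_1(X_t)\to\pi_1(\PP^1)$ is then exact. Hence $\pi_1(X_t)=1$.

The tangent bundle of a smooth toric variety is a combination of line bundles in $K$--theory. This property passes to smooth divisors, to split $\PP^1$--bundles and to total spaces of line bundles. The blow--up along a transversal intersection of two divisors is a divisor in a split $\PP^1$--bundle, and a double cover is a divisor in a line bundle. So $X_t$ has the property too.
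\end{proof}

\begin{proposition}\label{which}
For $t\in\UU$, put
\[ \delta(t):=(5F-2H)\vert_B=3\alpha-2\beta-2o\ \in\ \Pic^0(B)\ .\]
The following are equivalent:

\noindent
(a) $X_t$ has an MCK decomposition;

\noindent
(b) $X_t$ has the weak splitting property;

\noindent
(c) $\delta(t)$ is torsion.
\end{proposition}

\begin{proof}
The first centre of $\sigma$ is $S_1\cap S_2\cong B$. Each of the nine other double curves is a smooth curve of bidegree $(2,1)$, $(1,2)$ or $(1,1)$ on some $S_j\cong\PP^1\times\PP^1$ with $j\geq3$, hence a $\PP^1$. So $Y_t$ satisfies hypothesis (i) of theorem \ref{criterion}. Hypothesis (ii) holds by proposition \ref{arrangement}. It remains to show that $Y_t$ has the weak splitting property if and only if $\delta(t)$ is torsion. All the blow--ups of $Y_0$ are rational, so only codimension $2$ is at issue.

Let $\varepsilon\colon Y_1\to Y_0$ be the blow--up of $B$, with exceptional divisor $j\colon E\hookrightarrow Y_1$ and projection $\rho\colon E\to B$. We have
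\[ A^2(Y_1)=\varepsilon^\ast A^2(Y_0)\oplus j_\ast\rho^\ast A^1(B)\ ,\]
with $j_\ast\rho^\ast$ injective, and likewise in cohomology. The strict transforms of $S_1$ and $S_2$ are disjoint, so $(\varepsilon^\ast S_1-E)\cdot(\varepsilon^\ast S_2-E)=0$. This relation eliminates $E^2$, and the products of two divisors span
\[ \varepsilon^\ast A^2(Y_0)\ \oplus\ j_\ast\rho^\ast\bigl(\QQ\,F\vert_B+\QQ\,H\vert_B\bigr)\ .\]
This space injects into cohomology if and only if $F\vert_B$ and $H\vert_B$ are proportional in $A^1(B)$. Their degrees are $2$ and $5$, so this means that $\delta(t)$ is torsion.

Let $\varepsilon^\prime\colon Y_{k+1}\to Y_k$ be one of the later blow--ups, with centre $\Gamma\cong\PP^1$ and exceptional divisor $E^\prime$. The map $\varepsilon^\prime_\ast$ is an isomorphism on $A^2_{hom}$. It sends polynomials in divisors to polynomials in divisors: indeed
\[ \varepsilon^\prime_\ast(E^\prime\cdot\varepsilon^{\prime\ast}D)=0\ ,\qquad \varepsilon^\prime_\ast(E^\prime\cdot E^\prime)=-\Gamma\ ,\]
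and $\Gamma$ is the transversal intersection of two divisors. So the weak splitting property passes from $Y_k$ to $Y_{k+1}$ (cf. \cite[Lemma 1.6]{Beau}). The converse holds because $\varepsilon^{\prime\ast}$ is injective.
\end{proof}

\begin{remark}\label{zeta}
When $\delta(t)$ has infinite order, the offending cycle is the pull--back of
\[ \zeta:=(5F-2H)\cdot E=j_\ast\rho^\ast\delta(t)\ \in\ A^2_{hom}(Y_1)\ .\]
Since $\rho_\ast j^\ast\zeta=-\delta(t)$, its Abel--Jacobi invariant is non--zero, on $Y_1$ and hence on $X_t$.
\end{remark}

\subsection{Examples of dimension $3$}

Exchanging $x$ with $y$ defines an involution of the cone $Q$ and of $Y_0\setminus C$. It does not extend to $Y_0$: it exchanges the two small resolutions of $Q$. Write $w^+(x,y):=w(y,x)$ for any form $w$, and set
\[ t^+:=(b^+,a^+,q^+,p^+,\ell_3^+,\ell_4^+,\ell_5^+)\ .\]

\begin{lemma}\label{symmetry}
If $t\in\UU$, then $t^+\in\UU$. The threefolds $X_t$ and $X_{t^+}$ are crepant resolutions of the same double cover of $Q$, and
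\[ \delta(t^+)=3\beta-2\alpha-2o\ .\]
\end{lemma}

\begin{proof}
The exchange identifies the curves $B$ attached to $t$ and $t^+$. It preserves $o$, and swaps $\alpha$ and $\beta$. It also identifies the two divisors $S$ outside $C$. Along $C$ the crossings are automatically normal, by lemma \ref{curve} and because $S_3,S_4,S_5$ do not meet $C$. Hence $t^+\in\UU$, and $\delta(t^+)$ is as stated.

The exchange identifies the equations of the two double covers over $Y_0\setminus C$, and therefore the function fields of $X_t$ and $X_{t^+}$. Both threefolds thus resolve the normalization of $Q$ in this field. The resolutions are crepant because their canonical bundles are trivial.
\end{proof}

\begin{theorem}\label{main}
There exist simply connected Calabi--Yau threefolds $X$ and $X^+$, defined over $\QQ$, with the following properties:

\noindent
(i) $X$ and $X^+$ are crepant resolutions of the same threefold, and they are derived equivalent and deformation equivalent;

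\noindent
(ii) $X$ has an MCK decomposition, and the subring of $A^\ast(X)$ generated by divisors and Chern classes injects into cohomology;

\noindent
(iii) $X^+$ has no MCK decomposition, and fails the weak splitting property.
\end{theorem}

\begin{proof}
Let $(B,o)$ be an elliptic curve, and let $\xi\in\Pic^0(B)$ have infinite order. Put
\[ \alpha:=2o+2\xi\ ,\qquad\beta:=2o+3\xi\ .\]
Since $\alpha\neq\beta$, the pencils $|\alpha|$ and $|\beta|$ have no common member. So they embed $B$ in $\PP^1\times\PP^1$ as a curve of bidegree $(2,2)$. Let $a(x)$ and $b(y)$ be linear forms cutting out the point $o$. The equation of $B$ lies in the ideal $(a,b)$, so it can be written as $bp-aq$. Choosing the $\ell_j$ general, we obtain $t\in\UU$ with
\begin{equation}\label{deltas} \delta(t)=3\alpha-2\beta-2o=0\ ,\qquad \delta(t^+)=3\beta-2\alpha-2o=5\xi\ .\end{equation}

Let $X:=X_t$ and $X^+:=X_{t^+}$. Points (ii) and (iii) follow from proposition \ref{which} and lemma \ref{CY}. The first assertion of (i) is lemma \ref{symmetry}. Birational Calabi--Yau threefolds are derived equivalent, by Bridgeland's theorem \cite[Theorem 1.1]{Bri}. They are deformation equivalent here because $\UU$ is connected.

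All the choices can be made over any field of characteristic zero over which $B$, $o$ and $\xi$ are defined. An elliptic curve of positive rank over $\QQ$ therefore gives an example over $\QQ$.
\end{proof}

\begin{remark}
Birational Calabi--Yau threefolds are connected by a chain of flops between smooth projective threefolds \cite{Kol}. It follows that each of the two properties can be destroyed by a single flop.
\end{remark}

\begin{remark}
The \emph{section property} of Fu--Vial \cite{FV} asks for a graded ring section of the map from $A^\ast(X)$ to cycles modulo numerical equivalence, with image containing the Chern classes. It holds for $X$: the subring generated by divisors is the image of such a section. It fails for $X^+$: the image of a section would contain $A^1(X^+)$, and hence the numerically trivial cycle $\zeta\neq0$ of remark \ref{zeta}.
\end{remark}

\subsection{Decomposition in families}

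Let $\varphi\colon\XX\to V$ be a smooth projective morphism. By Deligne \cite{Del}, there is an isomorphism $R\varphi_\ast\QQ\cong\bigoplus_iR^i\varphi_\ast\QQ[-i]$ inducing the identity on cohomology sheaves. Following \cite{Voi}, we call it \emph{multiplicative} if it is compatible with the cup products on both sides.

\begin{proposition}\label{families}
There exist smooth projective families of Calabi--Yau threefolds $\XX$ and $\XX^+$ over a smooth curve $V$, birational over $V$, such that $\XX$ has a multiplicative decomposition, and $\XX^+$ has none over any non--empty Zariski open subset of $V$.
\end{proposition}

\begin{proof}
Fix $(B,o)$, and carry out the construction of theorem \ref{main} over the function field of $\Pic^0(B)$, with $\xi$ the generic point. This gives an affine open subset $V\subset\Pic^0(B)$ and a morphism $t\colon V\to\UU$. The associated family of elliptic curves is $V\times B$, and (\ref{deltas}) holds at every $\xi\in V$. Let $\XX$ and $\XX^+$ be the families with fibres $X_{t(\xi)}$ and $X_{t(\xi)^+}$.

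Every fibre of $\XX$ has the MCK decomposition constructed in theorem \ref{criterion}. Its even projectors are fixed polynomials in $H$, $F$ and the exceptional divisors, so all its projectors are restrictions of cycles on $\XX\times_V\XX$. A cycle that vanishes on all fibres vanishes over a non--empty open subset of the base \cite[Theorem 3.1]{Vbook}. After shrinking $V$, the relative projectors are therefore orthogonal idempotents compatible with the relative small diagonal. Their action on $R\varphi_\ast\QQ$ yields a multiplicative decomposition, as in \cite[Lemma 2.1]{Voi} and \cite[Section 4]{Via}.

Suppose that $\XX^+$ has a multiplicative decomposition, possibly after shrinking $V$ further. We have $R^1\varphi_\ast\QQ=0$ and $H^2(V)=0$, so $H^2(\XX^+)$ coincides with its summand $H^0(V,R^2\varphi_\ast\QQ)$. The class of $(5F-2H)\cdot E$ then lies in the summand $H^0(V,R^4\varphi_\ast\QQ)$ of $H^4(\XX^+)$. As it vanishes on the fibres, it is zero. Push it forward to the first blow--up and apply $\rho_\ast j^\ast$, as in remark \ref{zeta}. We find that the line bundle $(5F-2H)\vert_{V\times B}$ has zero class in $H^2(V\times B)$.

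But this line bundle corresponds to the morphism $V\to\Pic^0(B)$, $\xi\mapsto5\xi$. Its K\"unneth component in $H^1(V)\otimes H^1(B)$ is the induced map $H^1(\Pic^0(B))\to H^1(V)$, which is injective. This is a contradiction.
\end{proof}

\subsection{Examples of higher dimension}

\begin{proposition}\label{higher}
For every $n\ge3$ there exist birational smooth projective $n$--folds $Z$ and $Z^+$ with trivial canonical bundle, such that $Z$ has an MCK decomposition and $Z^+$ has none. For $n$ odd they can be taken to be Calabi--Yau, with finite fundamental group.
\end{proposition}

\begin{proof}
Let $X$ and $X^+$ be as in theorem \ref{main}. Abelian varieties and K3 surfaces have MCK decompositions, and a product of MCK decompositions is an MCK decomposition \cite{BV}, \cite[Section 8]{SV}. For arbitrary $n$, take $Z=X\times A$ and $Z^+=X^+\times A$, with $A$ an abelian variety of dimension $n-3$.

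For $n=3+2k$, take instead a K3 surface $K$ with a fixed point free involution. Together with $\iota$, this defines an action of $(\ZZ/2)^{k+1}$ on $X\times K^k$. Let $G$ be the subgroup of elements with an even number of non--trivial entries, and put
\[ Z:=(X\times K^k)/G\ ,\qquad Z^+:=(X^+\times K^k)/G\ .\]
The action of $G$ is free, because every non--trivial element acts non--trivially on some factor $K$. Each of the $k+1$ involutions acts by $-1$ on the volume form of its factor. Hence the only $G$--invariant holomorphic forms are the constants and the forms of top degree. So $Z$ and $Z^+$ are Calabi--Yau, with fundamental group $G$. They are birational, since $X\dashrightarrow X^+$ commutes with the covering involutions.

The MCK decomposition of $K$ is defined by the Beauville--Voisin zero--cycle, so it commutes with all automorphisms. That of $X$ commutes with $\iota$. The product decomposition therefore induces an MCK decomposition of $\hh(Z)=\hh(X\times K^k)^G$.

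In both constructions, the cover $X^+\to Y_{t^+}$ factors as $X^+\to Z^+\to Y_{t^+}$. The cycle $\zeta$ of remark \ref{zeta} pulls back to a homologically trivial product of two divisors on $Z^+$, whose further pull--back to $X^+$ has non--zero Abel--Jacobi invariant. By lemma \ref{obstruction}, $Z^+$ has no MCK decomposition.
\end{proof}

\section{Questions}

\begin{question}
Are there examples as in theorem \ref{main} among \emph{simply connected} Calabi--Yau varieties of each dimension $n\ge4$? We have not found any. The natural attempt is to resolve the quotient of the product of $X$ with an elliptic curve. But the fixed locus of $\iota$ contains the strict transform of $C$, so the resolution brings the point $o$ into play.
\end{question}

\begin{question}
The cycle $\zeta$ is algebraically trivial. Is the existence of an MCK decomposition modulo \emph{algebraic} equivalence a birational invariant of Calabi--Yau varieties?
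\end{question}

\begin{question}
The condition in proposition \ref{which} holds only for special $t$. Can it happen that all deformations of a Calabi--Yau threefold have an MCK decomposition, while one of its flops has none?
\end{question}

\begin{thebibliography}{99}

\bibitem{Beau} A. Beauville, On the splitting of the Bloch--Beilinson filtration, in: Algebraic cycles and motives, Vol. 2, London Math. Soc. Lecture Note Ser. 344, Cambridge University Press, 2007, 38--53. (Numbering as in arXiv:math/0403356.)

\bibitem{BV} A. Beauville and C. Voisin, On the Chow ring of a K3 surface, J. Algebraic Geom. 13 (2004), 417--426.

\bibitem{BLP} G. Bini, R. Laterveer and G. Pacienza, Voisin's conjecture for zero--cycles on Calabi--Yau varieties and their mirrors, arXiv:1706.00472.

\bibitem{Bri} T. Bridgeland, Flops and derived categories, Invent. Math. 147 (2002), 613--632.

\bibitem{CS} S. Cynk and T. Szemberg, Double covers and Calabi--Yau varieties, Banach Center Publ. 44 (1998), 93--101.

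\bibitem{Del} P. Deligne, Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales, Publ. Math. IH\'ES 35 (1968), 107--126.

\bibitem{FLV} L. Fu, R. Laterveer and Ch. Vial, Multiplicative Chow--K\"unneth decompositions and varieties of cohomological K3 type, Ann. Mat. Pura Appl. 200 (2021), 2085--2126.

\bibitem{FV} L. Fu and Ch. Vial, Distinguished cycles on varieties with motive of abelian type and the Section Property, J. Algebraic Geom. 29 (2020), 53--107.

\bibitem{FV2} L. Fu and Ch. Vial, A motivic global Torelli theorem for isogenous K3 surfaces, Adv. Math. 383 (2021), 107674.

\bibitem{Kim} S.-I. Kimura, Chow groups are finite dimensional, in some sense, Math. Ann. 331 (2005), 173--201.

\bibitem{Kol} J. Koll\'ar, Flops, Nagoya Math. J. 113 (1989), 15--36.

\bibitem{Lat} R. Laterveer, Some desultory remarks concerning algebraic cycles and Calabi--Yau threefolds, arXiv:1602.04945.

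\bibitem{LV} R. Laterveer and Ch. Vial, On the Chow ring of Cynk--Hulek Calabi--Yau varieties and Schreieder varieties, arXiv:1712.03070.

\bibitem{Nor} M. Nori, Zariski's conjecture and related problems, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 305--344.

\bibitem{Rie} U. Rie\ss, On the Chow ring of birational irreducible symplectic varieties, Manuscripta Math. 145 (2014), 473--501.

\bibitem{Sch} A. Scholl, Classical motives, in: Motives, Proc. Sympos. Pure Math. 55, Part 1, Amer. Math. Soc., 1994, 163--187.

\bibitem{SV} M. Shen and Ch. Vial, The Fourier transform for certain hyperK\"ahler fourfolds, Mem. Amer. Math. Soc. 240 (2016), no. 1139.

\bibitem{Via} Ch. Vial, On the motive of some hyperK\"ahler varieties, J. Reine Angew. Math. 725 (2017), 235--247.

\bibitem{Voi} C. Voisin, Chow rings and decomposition theorems for families of K3 surfaces and Calabi--Yau hypersurfaces, Geom. Topol. 16 (2012), 433--473.

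\bibitem{Vbook} C. Voisin, Chow rings, decomposition of the diagonal, and the topology of families, Annals of Mathematics Studies 187, Princeton University Press, 2014.

\bibitem{Xu} Z. Xu, On motivic multiplicativity of cyclic covers, arXiv:2611.01008.

\end{thebibliography}

\end{document}
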